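# Asymptotic equivalence for regression with non-Gaussian long-memory errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Gaussian limit, in Le Cam's sense, of nonparametric regression whose errors form a fractionally integrated linear process with non-Gaussian innovations. Equivalence holds for every Hurst index $H\in(0,1)$, on Sobolev and Hölder balls, exactly when the smoothness exceeds $\max(1/2,1-H)$. For fractional Gaussian noise this disproves a conjecture of Schmidt-Hieber. For non-Gaussian innovations and $H\ne1/2$, the limit is not the customary fractional Brownian motion model, at any noise level. The correct noise weights the observation window by the inverse Fisher information of the innovations, and the unobserved past by their variance.

## 1. Introduction

Let $\mathcal E_n$ be the experiment of observing
$$Y_i=f(i/n)+X_i,\qquad i=1,\dots,n,\quad f\in\Theta,$$
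where $(X_i)$ is stationary. The Le Cam distance $\Delta$ between two experiments is the infimum of the total variation errors, uniform in the parameter, with which Markov kernels transform each experiment into the other. If $\Delta\to0$, the experiments have asymptotically the same attainable risks for all bounded losses.

### Previous results

Brown and Low [3] proved equivalence to Gaussian white noise for independent Gaussian errors. Grama and Nussbaum [10] treated independent non-Gaussian observations on Hölder balls of index $\alpha>1/2$. They assume that the score has a moment of order greater than $2(2\alpha+1)/(2\alpha-1)$.

For long-memory errors, Wang [19] and Johnstone and Silverman [12] proposed the model
$$Y_t=\int_0^tf(u)\,du+c_nB^H_t,\qquad t\in[0,1],\tag{1}$$
with $B^H$ a fractional Brownian motion and $c_n\asymp n^{H-1}$. Schmidt-Hieber [18] proved equivalence to (1) when $X$ is exactly fractional Gaussian noise. His result holds on Sobolev ellipsoids defined by a nonharmonic Fourier basis, in two cases:

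- $H\ge1/2$ and $\alpha>1/2$;
- $1/4<H<1/2$ and $\alpha>\frac{1-H}{H+1/2}+H-\frac12$, under the restriction $f=-f(1-\cdot)$.

He showed that equivalence fails for $\alpha=1/2$ and for $\alpha<1-H$. He conjectured that it fails for small $H$, giving a heuristic argument for $H\le1/4$. He also argued that some restriction on the ellipsoid is necessary whenever $H<1/2$.

Carter [5] and Dette and Kroll [6] treat other Gaussian errors, namely those decorrelated by wavelets and increments of Gauss–Markov processes. Grama and Neumann [9] treat nonparametric autoregression. Hallin et al. [11] study local asymptotic normality for finite-dimensional regression with non-Gaussian long-memory errors. To our knowledge, no global equivalence theorem was known for $\mathcal E_n$ with dependent non-Gaussian errors, even ARMA errors.

### New results

Fix $d\in(-1/2,1/2)$ and put $H=d+1/2$. With $\mathsf S$ the backshift operator, let
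$$X=A(\mathsf S)(1-\mathsf S)^{-d}\varepsilon .$$
The law of $X$ is known and satisfies two assumptions.

**(A1)** The $\varepsilon_j$, $j\in\mathbb Z$, are i.i.d. and centred, with variance $\sigma^2$ and $E|\varepsilon_1|^q<\infty$ for some $q>2$. Their density $p$ satisfies $\sqrt p\in W^{2,2}(\mathbb R)$.

**(A2)** $A(z)=\sum_{j\ge0}A_jz^j$ has real coefficients, $\sum_j j|A_j|<\infty$, and no zeros in $|z|\le1$. We normalize $A(1)=1$.

This covers all causal invertible ARFIMA models with, for example, normal, logistic, Student (more than two degrees of freedom) or finite normal mixture innovations. The Fisher information $J=\int p'^2/p$ satisfies $J\sigma^2\ge1$, with equality only for normal $p$.

For a two-sided Brownian motion $W$, define
$$G_t=\frac1{\Gamma(1+d)}\left[\sigma\int_{-\infty}^0\{(t-u)^d-(-u)^d\}\,dW_u+\frac1{\sqrt J}\int_0^t(t-u)^d\,dW_u\right].\tag{2}$$
When the two weights agree, this is the Mandelbrot–Van Ness representation of a multiple of $B^H$. Let $\mathcal G_n$ be the experiment
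$$Y_t=\int_0^tf(u)\,du+n^{H-1}G_t,\qquad t\in[0,1],\quad f\in\Theta .$$

**Theorem 1.** *Assume (A1) and (A2). Let $\Theta$ consist of the continuous functions in a centred ball of $W^{\alpha,2}(0,1)$ or of $C^\alpha[0,1]$, with $\alpha>0$. Then*
$$\Delta(\mathcal E_n,\mathcal G_n)\to0\quad\Longleftrightarrow\quad\alpha>\alpha_*:=\max(1/2,\,1-H).$$

No boundary or symmetry condition is imposed on $f$. Even for independent errors, the theorem covers Sobolev balls of every index above $1/2$, under a condition on $p$ that does not depend on $\alpha$.

**Corollary 2.** *For every $H\in(0,1)$, regression with fractional Gaussian noise is asymptotically equivalent to (1), with $c_n=n^{H-1}$, on these balls if and only if $\alpha>\alpha_*$. For $\alpha>\alpha_*$, equivalence also holds on the unrestricted ellipsoids of [18].*

The conjecture in [18] is therefore false. The heuristic there shows that one particular interpolation of the data is distinguishable from (1), which does not bound $\Delta$ from below.

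**Theorem 3.** *Assume (A1) and (A2).*

*(a) Let $\Theta$ be as in Theorem 1 with $\alpha>\alpha_*$. There is a sequence $c_n>0$ making $\mathcal E_n$ asymptotically equivalent to (1) if and only if $d=0$ or $p$ is normal.*

*(b) The experiment $Y_i=\theta+X_i$, $i\le n$, $\theta\in\mathbb R$, is asymptotically equivalent to $N(\theta,\,v_{\rm eff}\,n^{2H-2})$, where*
$$v_{\rm eff}=\frac{\Gamma(1-2d)\,\Gamma(2-2d)\,\Gamma(1-d)^2}{J\,|\Gamma(1-d+i\mu)|^4},\qquad \sinh(\pi\mu)=|\sin\pi d|\sqrt{J\sigma^2-1}.$$

For normal innovations, (b) gives Adenstedt's variance of the best linear unbiased estimator [1]. For $d=0$ it gives $1/J$. For fixed $d\neq0$ and $\sigma$, Stirling's formula gives $v_{\rm eff}\asymp(\log J)^{-(2-4d)}$ as $J\to\infty$. So under fractional dependence, the gain from non-Gaussianity in estimating a mean is only logarithmic in $J$.

### Method

Sections 2 and 3 compare independent non-Gaussian errors with Gaussian ones. We embed all scores simultaneously in Brownian motions and rotate these by an adapted orthogonal matrix. This builds on likelihood coupling and sample splitting [16], the use of Skorokhod embedding in [9], the martingale proof of the central limit theorem in [8], and orthogonalization with respect to a random design [2, 17].

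Section 4 whitens both experiments, which turns the unobserved past into a random drift. Section 5 removes a boundary layer and proves Theorem 1. Section 6 proves the other two results.

We write $\|\cdot\|$ for the Euclidean or $L^2$ norm and $\|\cdot\|_r$ for the unnormalized $\ell^r$ norm. The letter $\xi$ denotes a vector of independent $N(0,1/J)$ variables. Constants in $\lesssim$ never depend on the sample size or on the unknown parameter.

## 2. A coupling for independent errors

Let $\psi=-p'/p$ be the score. Then $E\psi(\varepsilon_1)=0$ and $E\psi(\varepsilon_1)^2=J$. With $y=\sqrt p$ and $c>0$, integration by parts gives $\int y'^4/(y+c)^2=3\int y'^2y''/(y+c)$. Cauchy–Schwarz and $c\downarrow0$ yield $E\psi(\varepsilon_1)^4<\infty$; cf. [14].

Taylor's formula for $\sqrt p$ in $L^2$ gives, with $l_x=p(\varepsilon_1-x)/p(\varepsilon_1)$,
$$E\big(\sqrt{l_x}-1-x\psi(\varepsilon_1)/2\big)^2+(1-El_x)\lesssim x^4 .\tag{3}$$
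Since squared Hellinger distance is subadditive over products, we also have, in any dimension,
$$\mathrm{TV}(h+\varepsilon,\,h'+\varepsilon)\lesssim\|h-h'\|.\tag{4}$$

Fix $s\in(0,1/2)$ and put $r=2+4s<4$. Split $\{1,\dots,m\}$ recursively into intervals, each $I$ with $|I|\ge2$ having children $I_1,I_2$ of sizes $\lfloor|I|/2\rfloor$ and $\lceil|I|/2\rceil$. Let $\bar h_I$ be the average of $h$ on $I$, and put
$$V_I(h)=\sum_{i\in I}(h_i-\bar h_I)^2,\qquad \|h\|_*^2=m^{-2s}\|h\|^2+\sum_I|I|^{-2s}V_I(h).$$

**Proposition 4.** *There are Markov kernels $K,K'$ on $\mathbb R^m$ such that, for every $h\in\mathbb R^m$, $K$ maps $h+\varepsilon$ to $h+\xi$ and $K'$ maps $h+\xi$ to $h+\varepsilon$, with total variation error at most $C(\|h\|_*+\|h\|_r^2)$. The constant depends only on $p$ and $s$.*

**Proof.** *Step 1: embedding the score.* By Skorokhod's decomposition, the law of $\psi=\psi(\varepsilon_1)$ is a mixture of centred laws on two points $\{-a,b\}$, with $a,b>0$ or $a=b=0$. Draw $(a,b)$ at time zero, take an independent Brownian motion $B$, and set
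$$\rho=a+b,\qquad\tau=\inf\{t\ge0:\rho B_t\notin(-a,b)\},\qquad D(t)=\rho\,1\{t<\tau\}.$$
Then $\rho B_\tau=\int_0^\infty D\,dB$ has the law of $\psi$. Using extra randomization, construct $\varepsilon_1$ with $\psi(\varepsilon_1)=\rho B_\tau$.

Given $(a,b)$, both $\psi^2$ and $\rho^2\tau$ have mean $ab$, and $\psi^4$ has mean $ab(a^2-ab+b^2)\ge\rho^2ab/4$. Hence $\int_0^\infty ED^4\,dt=E\rho^2ab<\infty$. For $t\ge1$, the sine series for the exit time from a unit interval gives, uniformly in $a,b>0$,
$$P(\tau>t\mid a,b)\asymp ab\,\rho^{-2}e^{-\pi^2t/2}.$$
Thus $ED(t)^2\asymp ED(t)^4\asymp e^{-\pi^2t/2}$ for $t\ge1$. Define functions of $t$ by
$$\gamma^2=ED^2,\qquad\kappa=ED^4/\gamma^2,\qquad\omega=(1+t)^2ED^4 .$$
Since $\gamma$ is nonincreasing, $\kappa$ is integrable on $(0,1)$. It is bounded on $[1,\infty)$. Therefore, for $k\geq1$,
$$\int_0^\infty\gamma^2=J,\qquad\int_0^\infty\omega<\infty,\qquad\int_0^\infty\min(\kappa/k,\gamma^2)\lesssim\frac{1+\log k}k\lesssim k^{-2s}.\tag{5}$$
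Also $E\rho^4\tau^2=2\int t\,ED^4\,dt<\infty$.

Take $m$ independent copies of this construction. From now on $B=(B_i)$ and $D=\operatorname{diag}(D_i)$.

*Step 2: approximating the likelihood.* Put $\tilde h_i=h_i1\{|h_i|\rho_i\le1\}$ and
$$M_i=\exp(\tilde h_i\psi_i-\tilde h_i^2\rho_i^2\tau_i/2),\qquad M=\prod_iM_i,\qquad\Lambda^P=\prod_i\frac{p(\varepsilon_i-h_i)}{p(\varepsilon_i)}.$$
Each $M_i$ is the terminal value of an exponential martingale $M_i(t)\le e$, so $EM_i=1$. We have
$$E(h_i-\tilde h_i)^2\psi_i^2=E(h_i-\tilde h_i)^2\rho_i^2\tau_i\le h_i^4\,E\rho^2ab,\tag{6}$$
and $|\sqrt{M_i}-1-\tilde h_i\psi_i/2|\lesssim h_i^2(\psi_i^2+\rho_i^2\tau_i)$. With (3), these show that the Hellinger affinity between the $i$th factors of $\Lambda^P$ and $M$ is at least $1-Ch_i^4$. Multiplying the affinities gives
$$E|\Lambda^P-M|\lesssim\|h\|_4^2\le\|h\|_r^2.\tag{7}$$

*Step 3: the rotation.* At each time $t$, put $S_I=\sum_{i\in I}D_i^2$. Let $e_{\{i\}}$ be the $i$th unit vector. Define recursively
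$$e_I=c_1e_{I_1}+c_2e_{I_2},\qquad\tilde\chi_I=c_2e_{I_1}-c_1e_{I_2},\qquad c_j=\sqrt{S_{I_j}/S_I},$$
with $c_j=2^{-1/2}$ if $S_I=0$. Then $D1_I=\sqrt{S_I}\,e_I$. The $\tilde\chi_I$, together with $\tilde\chi_\circ=e_{\{1,\dots,m\}}$, form an orthonormal basis. The same construction with $D=\mathrm{Id}$ gives the ordinary Haar basis $\chi_I,\chi_\circ$.

Let $O(t)$ be the adapted orthogonal matrix that sends each $\chi$ to the corresponding $\tilde\chi$. By Lévy's theorem and (5),
$$\xi=J^{-1}\int_0^\infty\gamma\,O^\top dB\sim N(0,J^{-1}\mathrm{Id}).$$
The Gaussian likelihood ratio $\Lambda^Q=\exp(J\langle h,\xi\rangle-J\|h\|^2/2)$ is the Girsanov density of the drift $\gamma Oh$. Likewise, $M$ is that of the drift $D\tilde h$.

Write $E_h$ for expectation under $M\,dP$. Under this measure the $m$ copies remain independent, and each has density at most $e$ relative to its original law. Girsanov's theorem, Pinsker's inequality and (6) give
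$$(E|M-\Lambda^Q|)^2\lesssim\|h\|_4^4+\int_0^\infty E_h\|Dh-\gamma Oh\|^2\,dt.\tag{8}$$

*Step 4: the integrand in (8).* Fix $t>0$. On $\{t<\tau_i\}$ we have $|B_i(t)|\le1$, so $|M_i(t)-1|\le e|h_i|\rho_i(1+t)$. By Cauchy–Schwarz,
$$(E_hD_i^2-\gamma^2)^2\lesssim h_i^2(1+t)^2(ED_i^3)^2\le h_i^2\gamma^2\omega .$$
Put $q_I=(\kappa+\omega\|h1_I\|^2)/|I|$. Independence gives, for every deterministic $k$ supported on $I$,
$$E_h\Big(\sum_{i\in I}k_i(D_i^2-\gamma^2)\Big)^2\lesssim\gamma^2|I|\,q_I\|k\|^2.\tag{9}$$
Taking $k=1_I$ and using $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$, we get
$$E_h\big(\sqrt{S_I}-\gamma\sqrt{|I|}\big)^2\lesssim|I|\,q_I.\tag{10}$$

We claim also that
$$E_h\langle Dk,e_I\rangle^2\lesssim q_I\|k\|^2\qquad\text{if }\textstyle\sum_{i\in I}k_i=0.\tag{11}$$
We may assume $|I|\ge2$. On $\{S_I\ge\gamma^2|I|/4\}$, the square equals $(\sum k_i(D_i^2-\gamma^2))^2/S_I$, and (9) applies. On the complement, bound the square by $\sum k_i^2D_i^2$. For each $i\in I$, the complement is contained in
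$$\Big\{\sum_{j\in I\setminus\{i\}}(D_j^2-\gamma^2)\le-\gamma^2|I|/4\Big\}.$$
This event is independent of $D_i$ and has probability $\lesssim q_I/\gamma^2$ by (9). Since $E_hD_i^2\le e\gamma^2$, (11) follows.

Now write $h1_{I_j}=\bar h_{I_j}1_{I_j}+k^{(j)}$. Let $\Phi(x,y)=xy/\sqrt{x^2+y^2}$ with $\Phi(0,0)=0$, a Lipschitz function on $[0,\infty)^2$. Then
$$\begin{aligned}\langle Dh-\gamma Oh,\tilde\chi_I\rangle={}&\Big[\Phi\big(\sqrt{S_{I_1}},\sqrt{S_{I_2}}\big)-\Phi\big(\gamma\sqrt{|I_1|},\gamma\sqrt{|I_2|}\big)\Big](\bar h_{I_1}-\bar h_{I_2})\\&+c_2\langle Dk^{(1)},e_{I_1}\rangle-c_1\langle Dk^{(2)},e_{I_2}\rangle .\end{aligned}$$
By (10), (11) and $q_{I_j}\le3q_I$, its second moment is $\lesssim q_IV_I(h)$. The second moment is also $\lesssim\gamma^2V_I(h)$, because subtracting $\bar h_I1_I$ from $h$ changes neither $\langle Dh,\tilde\chi_I\rangle$ nor $\langle h,\chi_I\rangle$.

For $\tilde\chi_\circ$, split $h$ into its average and the remainder. Then (10) and (11) give the bound $C\min(q_I,\gamma^2)\|h\|^2$, with $I=\{1,\dots,m\}$.

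*Step 5: conclusion.* Summing over the basis and using (5), the integral in (8) is $\lesssim\|h\|_*^2+\sum_I\|h1_I\|^4/|I|$. By Hölder's inequality and $r<4$,
$$\sum_I\frac{\|h1_I\|^4}{|I|}\le\|h\|_r^{4-r}\sum_i|h_i|^r\sum_{I\ni i}|I|^{1-4/r}\lesssim\|h\|_r^4 .$$
With (7) and (8), this gives $E|\Lambda^P-\Lambda^Q|\lesssim\|h\|_*+\|h\|_r^2$.

Let $K$ be the conditional law of $\xi$ given $\varepsilon$ under $P$, and $K'$ that of $\varepsilon$ given $\xi$. Neither depends on $h$. Since $\Lambda^P$ is a function of $\varepsilon$, $K$ maps the $\varepsilon$-marginal of $\Lambda^PdP$ to its $\xi$-marginal. Similarly, $K'$ maps the $\xi$-marginal of $\Lambda^QdP$ to its $\varepsilon$-marginal. If $p$ has zeros, the mass $1-E\Lambda^P$ is missing, but it is at most $E|\Lambda^P-\Lambda^Q|$. Both errors are therefore at most $2E|\Lambda^P-\Lambda^Q|$. ∎

## 3. From small to large mean vectors

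Write $\theta_I(h)=\langle h,\chi_I\rangle$. We include the index $\circ$ in sums over Haar coefficients and give it size $m$. Put
$$[h]^2=\sum_{i<j}\frac{(h_i-h_j)^2}{(j-i)^{1+2s}}.$$
Interval sizes change geometrically along each branch of the tree. Moreover $\|\chi_I\|_\infty\lesssim|I|^{-1/2}$, and
$$V_I(h)=\sum_{I'\subseteq I}\theta_{I'}(h)^2=|I|^{-1}\sum_{i<j\in I}(h_i-h_j)^2 .$$
These facts give
$$\|h\|_\infty^2\lesssim\|h\|_*^2\asymp\sum_I|I|^{-2s}\theta_I(h)^2\lesssim[h]^2+m^{-2s}\|h\|^2\lesssim\|h\|^2.\tag{12}$$
They also show that $\|\varphi(h)\|_*\lesssim\|h\|_*$ when a Lipschitz function $\varphi$ with $\varphi(0)=0$ is applied coordinatewise.

We now work in $\mathbb R^{3m}$. Fix $\epsilon>0$, and let the integer $N=N_m\le m$ satisfy $mN^{-1-2s}\le m^{-2\epsilon}$. Put $[\![h]\!]^2=[h]^2+N^{-2s}\|h\|^2$. With $\nabla$ the first difference, splitting the sum defining $[h]$ at $j-i=N$ gives
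$$[\![h]\!]\lesssim N^{-s}\big(\|h\|+N\|\nabla h\|\big).\tag{13}$$
Choose integer knots from $1$ to $3m$ with gaps in $[N,2N]$. Let $\mathcal S$ be the space of continuous piecewise linear functions with these knots. Let $\mathcal U_m(\delta)$ be the set of vectors $u=\ell+v+w$ with
$$\ell\in\mathcal S,\qquad[\![v]\!]\le m^{-\epsilon},\qquad[w]+\|w\|_r\le\delta,\qquad\|w\|^2\le m/N .$$

**Proposition 5.** *There are Markov kernels in both directions between $u+\varepsilon$ and $u+\xi$ whose errors are at most $C\delta+o(1)$ as $m\to\infty$, uniformly over $u\in\mathcal U_m(\delta)$.*

**Proof.** We may assume that $\delta$ is small. Split the indices into three classes modulo 3 and convert one class at a time. Call the class being converted class 3. Within each of the other two, the errors are i.i.d. with a known law, either $p$ or normal. A superscript $(j)$ denotes restriction to class $j$, viewed as a vector in $\mathbb R^m$.

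*A linear pilot.* Let $\hat\ell\in\mathcal S$ be the least squares fit to class 1. Working on each knot interval shows that $\|x\|+N\|\nabla x\|\lesssim\|x^{(1)}\|$ for $x\in\mathcal S$. By (13) and $\dim\mathcal S\lesssim m/N$,
$$E[\![\hat\ell-\ell]\!]^2\lesssim N^{-2s}\big(\|v+w\|^2+m/N\big)\lesssim m^{-2\epsilon}.$$
So, with probability $1-o(1)$,
$$h:=u-\hat\ell=v'+w,\qquad[\![v']\!]\le m^{-\epsilon/2}.$$
Condition on class 1 and assume this event. By (12), $\|v'^{(2)}\|_*\lesssim m^{-\epsilon/2}$ and $\|h^{(2)}\|_*\lesssim\delta+o(1)$. In particular, $\|h^{(2)}\|_\infty\le1$.

*A thresholding pilot.* Let $Z$ have the error law of class 2, and put $\varphi(x)=E[\arctan(x+Z)-\arctan Z]$. This function is Lipschitz, and its derivative is bounded below on $[-1,1]$. Let $\varphi^-$ be a Lipschitz function on $\mathbb R$ that inverts $\varphi|_{[-1,1]}$.

Subtract $\hat\ell$ from the observations in class 2, apply $\arctan$, and subtract $E\arctan Z$. The result is $z=\varphi(h^{(2)})$ plus independent, bounded, centred errors. By Hoeffding's inequality, with probability $1-o(1)$ all Haar coefficients of these errors are at most $t_m=C\sqrt{\log m}$ in modulus. On that event, soft thresholding at $t_m$ (as in [7]) gives a vector $\hat z$ with
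$$|\theta_I(\hat z)|\le|\theta_I(z)|,\qquad|\theta_I(\hat z-z)|\le\min(|\theta_I(z)|,2t_m).$$
Set $\hat h=\varphi^-(\hat z)$. The first inequality and (12) give $\|\hat h\|_*\lesssim\|h^{(2)}\|_*$.

Put $z'=\varphi(v'^{(2)})$. By the second inequality, we can write $\hat z-z=x+y$ with
$$|\theta_I(x)|\le\min(|\theta_I(z')|,2t_m),\qquad|\theta_I(y)|\le|\theta_I(z-z')|.$$
Martingale transforms with multipliers in $[-1,1]$ are uniformly bounded on $L^r$ [4]. Hence $\|y\|_r\lesssim\|z-z'\|_r\le\|w\|_r\le\delta$. The tree has depth $O(\log m)$ and $1-r/2=-2s$, so
$$\|x\|_r^r\lesssim(\log m)^{r-1}\sum_I|I|^{-2s}|\theta_I(x)|^r\lesssim(\log m)^{r-1}t_m^{r-2}m^{-\epsilon}\to0 .$$
Thus both $\|\hat h-h^{(2)}\|_r$ and $\|\hat h-h^{(2)}\|_*$ are $\lesssim\delta+o(1)$.

*Conversion.* We have $\|h^{(3)}-h^{(2)}\|\lesssim[h]\le\delta+o(1)$. So $\hat u=\hat\ell^{(3)}+\hat h$ approximates $u^{(3)}$ within $C\delta+o(1)$ in both norms, and it is independent of class 3. Subtract $\hat u$ from class 3, apply $K$ or $K'$ from Proposition 4, and add $\hat u$ back. Three such steps prove the claim. ∎

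## 4. Whitening the two experiments

Fix $\alpha\in(\alpha_*,1)$. We prove equivalence on
$$\Theta=\Big\{f\in C[0,1]:\iint\frac{|f(x)-f(y)|^2}{|x-y|^{1+2\alpha}}\,dx\,dy\le C_0\Big\}.\tag{14}$$
Every Sobolev or Hölder ball of index above $\alpha_*$ lies in such a set. The set is invariant under adding constants, and its members satisfy $|f(x)-f(y)|\lesssim|x-y|^{\alpha-1/2}$.

Choose $\nu\in(1/2,1)$ and then $s\in(0,1/2)$, both close to $1/2$, so that
$$\nu(1+2s)>1,\qquad1-2\alpha+2\nu(\alpha-d-s)<0.\tag{15}$$
This is possible because the second expression equals $1-H-\alpha<0$ at $\nu=s=1/2$. Put
$$N=\lfloor n^\nu\rfloor,\qquad\eta=\big((N/n)^{\alpha-1/2}+N^{d-1/2}\big)\log n,\qquad\Theta_0=\{f\in\Theta:|f(0)|\le\eta\}.$$

Let $f\in\Theta_0$. The function $f(x)-f(0)e^{-x}$ vanishes at $0$. It therefore extends to a function $\phi$ supported in $[0,2]$ with $\|\phi\|_{W^{\alpha,2}(\mathbb R)}\lesssim1$. Set
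$$F=F_1+F_2,\qquad F_1(t)=\phi(t/n),\qquad F_2(t)=f(0)e^{-t/n}1\{t>0\}.$$
Then $F(t)=f(t/n)$ on $(0,n]$, and the Fourier transforms satisfy
$$\int|\lambda|^{2\beta}|\hat F_1|^2\,d\lambda\lesssim n^{1-2\beta}\quad(0\le\beta\le\alpha),\qquad|\hat F_2(\lambda)|\le\eta/|\lambda|.\tag{16}$$

Let $\Pi(z)=(1-z)^d/A(z)=\sum\Pi_jz^j$. By Wiener's lemma, $1/A$ also satisfies (A2). We use three versions of the whitened signal:
$$g_i=\sum_{k=1}^i\Pi_{i-k}F(k),\qquad\widehat{g^c}=(i\lambda)^d\hat F,\qquad\widehat{g^0}=\widehat{g^c}\,1_{[-\pi,\pi]}.$$
Here $g^c\in L^2$ is the Riemann–Liouville derivative of $F$ of order $d$. It is supported in $[0,\infty)$.

The unobserved past enters through the process
$$R(t)=\sigma\int_0^\infty k(t,x)\,dW'_x,\qquad k(t,x)=\frac{\sin\pi d}\pi\,\frac{(x/t)^d}{t+x},\qquad W'_x=-W_{-x}.$$
It is smooth on $(0,\infty)$, and scaling gives
$$ER(t)^2\lesssim t^{-1},\qquad ER'(t)^2\lesssim t^{-3}.\tag{17}$$

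**Lemma 6.** *$\mathcal G_n$ is equivalent to observing*
$$Z_t=\int_0^t(g^c+R)(u)\,du+J^{-1/2}W_t,\qquad0\le t\le n.$$

**Proof.** By self-similarity, $\tilde Y_t=nY_{t/n}$ has the law of $\int_0^tF+G_t$. Let $\mathcal I^a$ denote convolution with $t^{a-1}/\Gamma(a)$ on $[0,n]$. We have
$$\mathcal I^{1+d}k(\cdot,x)(t)=\frac{(t+x)^d-x^d}{\Gamma(1+d)}.$$
For $x>t$, this follows by expanding $1/(u+x)$ in powers of $u$ and evaluating beta integrals. It extends to all $x>0$ by analyticity.

This identity, $\mathcal I^{2+d}g^c=\mathcal I^2F$ and stochastic Fubini give $\mathcal I^1\tilde Y=\mathcal I^{1+d}Z$. Both operators are continuous and injective on $C[0,n]$, so they have Borel inverses on their ranges. ∎

**Lemma 7.** *$\mathcal E_n$ is equivalent to observing*
$$Z_i=g_i+R(i)+\zeta_i+\varepsilon_i,\qquad1\le i\le n.$$
*Here $\zeta\in\ell^2$ almost surely. The pair $(R,\zeta)$ is independent of $(\varepsilon_i)_{i\ge1}$ and does not depend on $n$ or $f$.*

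**Proof.** Apply the invertible triangular map $Z_i=\sum_{k=1}^i\Pi_{i-k}Y_k$.

Let $U=(1-\mathsf S)^{-d}\varepsilon$, and let $c_j$ be the coefficients of $1/A$. Then
$$\sum_{k=1}^ic_{i-k}X_k=U_i-\sum_{k\le0}c_{i-k}X_k .$$
The last sum, as a sequence in $i\ge1$, has expected $\ell^1$ norm at most $E|X_0|\sum j|c_j|$. Let $\beta_j^\pm$ be the coefficients of $(1-z)^{\pm d}$. Since $\beta^+\in\ell^2$, this sum contributes to $Z$ an $\ell^2$ sequence determined by $(\varepsilon_j)_{j\le0}$.

The contribution of $U$ is $\varepsilon_i+\sum_{j\ge0}k_{ij}\varepsilon_{-j}$, where
$$k_{ij}=\sum_{l=1}^i\beta^+_{i-l}\beta^-_{l+j}=\frac{\sin\pi d}\pi\,\frac{\Gamma(i-d)}{\Gamma(i)}\,\frac{\Gamma(j+1+d)}{\Gamma(j+1)}\,\frac1{i+j}.$$
The two expressions agree at $i=1$, and both satisfy $k_{i+1,j}-k_{i,j+1}=\beta_i^+\beta_{j+1}^-$.

Put $\varepsilon_j'=\sigma(W'_{j+1}-W'_j)$. By the strong approximation theorem for variables with a finite moment of order $q>2$ [13, 15], we can couple the past innovations with $W'$ so that
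$$T_j=\sum_{l=0}^j(\varepsilon_{-l}-\varepsilon'_l)=o(j^{1/q})\quad\text{a.s.}$$
Choose $\beta$ with $\max(1/q,|d|)<\beta<1/2$. Since $|k_{ij}-k_{i,j+1}|\lesssim|k_{ij}|/(j+1)$, summation by parts gives, with a finite random constant,
$$\Big|\sum_jk_{ij}(\varepsilon_{-j}-\varepsilon_j')\Big|\lesssim i^{-d}\sum_j\frac{(j+1)^{d+\beta-1}}{i+j}\lesssim i^{\beta-1}.$$
This sequence is in $\ell^2$.

Finally, $k_{ij}=k(i,x)(1+O(1/i+1/j))$ for $j\ge1$ and $x\in[j,j+1]$. We have $\int k(i,x)^2dx\lesssim1/i$ and $\sum_ik(i,j)^2\lesssim1/j$. Treating $j=0$ separately gives
$$\sum_{i\ge1}\sum_{j\ge0}\int_j^{j+1}(k_{ij}-k(i,x))^2dx\lesssim\sum_{i\ge1}(i^{-3}+i^{-2-2d})+\sum_{j\ge1}j^{-3}<\infty .$$
Hence $\big(\sum_jk_{ij}\varepsilon_j'-R(i)\big)_i\in\ell^2$ almost surely. Let $\zeta$ be the sum of the three remainders. ∎

**Lemma 8.** *The following hold uniformly over $f\in\Theta_0$.*

*(a)* $\displaystyle\sum_{i\ge1}|g_i-g^0(i)|^2+\int_0^\infty|g^c(t)-g^0(\lceil t\rceil)|^2dt\to0$.

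*(b) Let $L$ be fixed and $n-L=3m$. Then $(g^0(i))_{L<i\le n}=\ell+v$ with $\ell\in\mathcal S$ and $[\![v]\!]\lesssim n^{-c}$, for some $c>0$.*

**Proof.** (a) On $[-\pi,\pi]$, write $\sum_kF_j(k)e^{-ik\lambda}=\hat F_j(\lambda)+a_j(\lambda)$ for $j=1,2$. With $z=1/n+i\lambda$,
$$|a_2|=|f(0)|\,\big|(e^z-1)^{-1}-z^{-1}\big|\lesssim\eta .$$
Poisson summation gives $a_1(\lambda)=\sum_{k\ne0}\hat F_1(\lambda+2\pi k)$ almost everywhere. By Cauchy–Schwarz, $\alpha>1/2$ and (16), $\|a_1\|^2\lesssim n^{1-2\alpha}$. The same argument applied to $x\phi(x)$ gives $\|a_1'\|^2\lesssim n^{3-2\alpha}$. Hence
$$\|a_1\|_\infty^2\lesssim\|a_1\|^2+\|a_1\|\|a_1'\|\lesssim n^{2-2\alpha}.$$
Splitting the integral at $|\lambda|=1/n$, we obtain
$$\int_{-\pi}^\pi|\lambda|^{2d}|a_1+a_2|^2\lesssim n^{2(\alpha_*-\alpha)}+\eta^2\to0.\tag{18}$$
Since $1+d>1/2$, (16) also gives
$$\int_{-\pi}^\pi|\lambda|^{2+2d}|\hat F|^2+\int_{|\lambda|>\pi}|\lambda|^{2d}|\hat F|^2\lesssim n^{1-2\min(\alpha,1+d)}+\eta^2\to0.\tag{19}$$

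The sequence $g_i-g^0(i)$, with $g_i=0$ for $i\le0$, has Fourier transform
$$\big(\Pi(e^{-i\lambda})-(i\lambda)^d\big)\hat F+\Pi(e^{-i\lambda})(a_1+a_2).$$
Here $|\Pi(e^{-i\lambda})-(i\lambda)^d|\lesssim|\lambda|^{1+d}$, because $1/A$ is Lipschitz on the circle and $A(1)=1$. So the sum in (a) tends to zero by (18) and (19). The integral in (a) is at most $2\|g^c-g^0\|^2+2\|(g^0)'\|^2$, which tends to zero by (19).

(b) Split $g^0=g^{\rm lo}+g^{\rm hi}$ at frequency $|\lambda|=1/N$. Parseval's identity and $\sum_{k\ge1}k^{-1-2s}|e^{ik\lambda}-1|^2\lesssim|\lambda|^{2s}$ give
$$[\![g^{\rm hi}]\!]^2\lesssim\int_{1/N<|\lambda|\le\pi}|\lambda|^{2s+2d}|\hat F|^2 .$$
Let $\ell$ interpolate $g^{\rm lo}$ at the knots. The elementary error bounds for linear interpolation and (13) give $[\![g^{\rm lo}-\ell]\!]^2\lesssim N^{4-2s}\|(g^{\rm lo})''\|^2$. Therefore, by (16),
$$\begin{aligned}[\![v]\!]^2&\lesssim\int_{-\pi}^\pi\min\big(|\lambda|^{2s},N^{4-2s}\lambda^4\big)|\lambda|^{2d}|\hat F|^2\\&\lesssim n^{1-2\alpha}\big(1+N^{2(\alpha-d-s)}\big)+\eta^2\big(1+N^{1-2d-2s}\big)\log n .\end{aligned}$$
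Moreover,
$$\eta^2N^{1-2d-2s}\lesssim\big(n^{1-2\alpha}N^{2(\alpha-d-s)}+N^{-2s}\big)\log^2n .$$
By (15), every term decays like a power of $n$. ∎

## 5. Proof of Theorem 1

The two whitened experiments differ by a non-negligible amount near time zero. The following lemma lets us discard that segment and simulate it from later observations.

**Lemma 9.** *Let $U,V$ take values in Polish spaces, with joint law absolutely continuous with respect to a product of σ-finite measures. Let $\mathcal F_T$ be increasing σ-fields generating $\sigma(V)$. Given $V$, draw $U_T$ from the conditional law of $U$ given $\mathcal F_T$. Then $\mathrm{TV}((U_T,V),(U,V))\to0$.*

**Proof.** The joint law has a density with respect to the product of its own marginals. Under that product measure, the density of $(U_T,V)$ is the conditional expectation of this density given $U$ and $\mathcal F_T$. The martingale convergence theorem gives convergence in $L^1$. ∎

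### Sufficiency

*Step 1: reduction to $\Theta_0$.* Estimate $f(0)$ by $\hat c=N^{-1}\sum_{i\le N}Y_i$ in $\mathcal E_n$, and by $\hat c=(n/N)Y_{N/n}$ in $\mathcal G_n$. The spectral density of $X$ is $O(|\lambda|^{-2d})$, so in both cases
$$E|\hat c-f(0)|\lesssim(N/n)^{\alpha-1/2}+N^{d-1/2}=\eta/\log n .$$
Shift the grid $\eta\mathbb Z$ by an independent uniform variable on $[0,\eta]$, and let $Q$ denote rounding down to this grid. Then
$$P\big(Q(\hat c)\ne Q(f(0))\big)\le E|\hat c-f(0)|/\eta\to0 .$$
Given a kernel for $\Theta_0$, subtract the constant $Q(\hat c)$ from the signal, apply the kernel, and add the constant back. Up to an error $o(1)$, this is the same procedure with $Q(f(0))$ in place of $Q(\hat c)$. That constant is independent of the data, and $f-Q(f(0))\in\Theta_0$. So it suffices to prove equivalence on $\Theta_0$.

*Step 2: discarding the initial segment.* Fix an integer $L\ge1$. Let $\mathcal E_n^L$ observe $(Z_i)_{L<i\le n}$ in Lemma 7. Let $\mathcal G_n^L$ observe $(Z_t-Z_L)_{L\le t\le n}$ in Lemma 6. We claim that, on $\Theta_0$,
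$$\Delta(\mathcal E_n,\mathcal E_n^L)+\Delta(\mathcal G_n,\mathcal G_n^L)\to0.\tag{20}$$

In either model, let $U$ be the whitened noise up to time $L$. Let $V$ be the whitened noise at all later times (its increments, in the continuous model). Their joint law does not depend on $n$ or $f$. We check the hypothesis of Lemma 9.

In the discrete model, $U$ has a Lebesgue density conditionally on $V$, because of the independent summands $\varepsilon_1,\dots,\varepsilon_L$.

In the continuous model, write $R=R_1+R_2$ by splitting its defining integral into $x\le1$ and $x>1$. These two processes are independent, with $ER_1(t)^2\lesssim t^{-2-2d}$ and $ER_2(t)^2\lesssim t^{-2d}$. Thus $R_1\in L^2(L,\infty)$ and $R_2\in L^2(0,L)$ almost surely. Apply the Cameron–Martin theorem conditionally on $W'$. It shows that the joint law is equivalent to the law obtained with drift $R_1$ on $(0,L)$ and drift $R_2$ on $(L,\infty)$. That law is a product.

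Let $\mathcal F_T$ be generated by $V$ up to an integer time $T$. By Lemma 9, we can fix $T$ so that simulating $U$ from $\mathcal F_T$ has arbitrarily small error. The error is the same in the presence of any signal that vanishes up to time $T$.

For $i\le T$ we have $|f(i/n)|\lesssim\eta+(T/n)^{\alpha-1/2}$, so $\sum_{i\le T}g_i^2\to0$ uniformly. Lemma 8(a) then gives $\int_0^T(g^c)^2\to0$. By (4) and its Cameron–Martin analogue, applied conditionally on the past, setting the signal to zero up to time $T$ costs $o(1)$. This proves (20).

*Step 3: reduction to a common random mean.* Treat the three residue classes of $n$ modulo 3 separately, and take $L$ with $n-L=3m$. Put
$$u_i=g^0(i)+R(i),\qquad L<i\le n .$$
By Lemmas 7 and 8(a) and by (4), the observation in $\mathcal E_n^L$ is within total variation distance
$$C\,E\min\Big(1,\big(\textstyle\sum_{i>L}\zeta_i^2\big)^{1/2}\Big)+o(1)$$
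of $u+\varepsilon$. The first term tends to zero as $L\to\infty$.

In $\mathcal G_n^L$, replace the drift $g^c(t)+R(t)$ by $u_{\lceil t\rceil}$. By Lemma 8(a) and (17), this costs at most $C/L+o(1)$. The resulting path consists of its unit increments $u+\xi$ and independent Brownian bridges of known law. It is therefore equivalent to observing $u+\xi$.

*Step 4: replacing the innovations.* Let $w=(R(i))_{L<i\le n}$. By (17), for $i<j$,
$$E(R(j)-R(i))^2\lesssim i^{-1}\min\big(1,(j-i)^2/i^2\big).$$
Since $R$ is Gaussian and $r/2=1+2s$, it follows that
$$E[w]^2+E\|w\|_r^r\lesssim\sum_{i>L}i^{-1-2s}\lesssim L^{-2s},\qquad E\|w\|^2\lesssim\log n=o(m/N).$$
Take $\epsilon$ in Section 3 small enough for (15) and Lemma 8(b) to apply. Then, for every $\delta>0$,
$$\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{f\in\Theta_0}P\big(u\notin\mathcal U_m(\delta)\big)=0 .$$
The kernels of Proposition 5 do not depend on $u$, and $R$ is independent of the errors $\varepsilon_i,\xi_i$ for $i>L$. We can therefore apply their error bound conditionally on $R$ and integrate. Letting $n\to\infty$, then $L\to\infty$, then $\delta\to0$ proves $\Delta(\mathcal E_n,\mathcal G_n)\to0$ on the class (14).

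### Necessity

We use aliasing, as in [3, 18]. For small $c>0$, the functions
$$f_n(x)=cn^{-\alpha}(1-\cos2\pi nx),\qquad\tilde f_n(x)=cn^{-\alpha}\sin2\pi nx$$
belong to the ball and vanish at all design points. So $\mathcal E_n$ cannot distinguish them from $0$.

In $\mathcal G_n$ under $f_n$, the statistic $Y_1$ has mean $cn^{-\alpha}$ and standard deviation $O(n^{H-1})$. This rules out equivalence when $\alpha\le1-H$.

Under $\tilde f_n$, the statistic $\sum_{k=1}^{2n}(-1)^{k-1}(Y_{k/(2n)}-Y_{(k-1)/(2n)})$ has mean $2cn^{-\alpha}/\pi$. The covariance form of $G$ is at most a multiple of that of $B^H$. The spectral density of fractional Gaussian noise is integrable and bounded near $\pi$. So this statistic has variance $O(n^{2H-2}\cdot n^{-2H}\cdot n)=O(1/n)$. This rules out equivalence when $\alpha\le1/2$. ∎

## 6. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** Fractional Gaussian noise has spectral density $\frac{\sigma^2}{2\pi}|1-e^{i\lambda}|^{-2d}\varrho(\lambda)$, where $\sigma^2=\Gamma(2H+1)\sin\pi H$ and
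$$\varrho(\lambda)=|2\sin(\lambda/2)|^{2H+1}\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-2H-1}.$$
The function $\varrho$ is positive and even, with $\varrho(0)=1$, and it is smooth away from $2\pi\mathbb Z$. Near zero it is a smooth function plus $|\lambda|^{2H+1}$ times a smooth function. Its Fourier coefficients are therefore $O(|j|^{-2H-2})$.

By the Wiener–Lévy theorem in the algebra with weight $1+|j|$, the Fourier coefficients $c_j$ of $\log\varrho$ satisfy $\sum|jc_j|<\infty$. Hence $A(z)=\exp(c_0/2+\sum_{j\ge1}c_jz^j)$ satisfies (A2), and $|A|^2=\varrho$ on the circle. Theorem 1 applies with $N(0,\sigma^2)$ innovations, for which (2) is a standard fractional Brownian motion.

The ellipsoids of [18] are defined by a Riesz basis $(e^{2i\omega_k\cdot})$ with $|\omega_k|\lesssim|k|$. They are bounded in $W^{\alpha,2}(0,1)$, by termwise differentiation for integer $\alpha$ and by interpolation otherwise. ∎

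**Proof of Theorem 3(a).** If $d=0$ or $p$ is normal, then $G$ is a multiple of $B^H$ and Theorem 1 applies.

Conversely, suppose that $\mathcal E_n$, and hence $\mathcal G_n$, is asymptotically equivalent to (1). The covariance forms of $G$ and $B^H$ are comparable. So the two processes have the same Cameron–Martin space, with equivalent norms $\|\cdot\|_G$ and $\|\cdot\|_B$. Smooth functions are dense in this space, since the Mandelbrot–Van Ness kernel maps $C_c^\infty(\mathbb R)$ to smooth functions.

Let $\Psi\ne0$ be a smooth element. Then $n^{H-1}\Psi'\in\Theta$ for large $n$. The total variation distances between the parameters $0$ and $n^{H-1}\Psi'$ must agree asymptotically in the two Gaussian experiments, which forces
$$n^{H-1}c_n^{-1}\|\Psi\|_B\to\|\Psi\|_G .$$
Thus the two norms are proportional, and so are the two covariances.

Let $C_-$ and $C_+$ be the covariances of the two unweighted integrals in (2). We have shown that $\sigma^2C_-+J^{-1}C_+$ is a multiple of $C_-+C_+$. The increment of the first integral over $[1-t,1]$ has variance $O(t^2)$, while that of the second has variance $\gtrsim t^{2H}$. If $d\ne0$, then also $C_-\ne0$, so $C_-$ and $C_+$ are linearly independent. Hence $J\sigma^2=1$, and $p$ is normal. ∎

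**Proof of Theorem 3(b).** The class (14) contains all constants, so we may work in $\mathcal G_n$. Restricted to constants, this is a one-dimensional Gaussian shift. By the transformation in Lemma 6, applied on $[0,1]$, its information is $n^{2-2H}\langle g,\mathcal C^{-1}g\rangle$, where
$$g(t)=t^{-d}/\Gamma(1-d),\qquad\mathcal C=J^{-1}\mathrm{Id}+\sigma^2\mathcal K\mathcal K^*\quad\text{on }L^2(0,1),$$
and $\mathcal K:L^2(0,\infty)\to L^2(0,1)$ has kernel $k$.

Apply the unitary substitution $\varphi\mapsto e^{-y/2}\varphi(e^{-y})$. It maps $L^2(0,1)$ onto $L^2(0,\infty)$, and $g$ to $e^{-z_0y}/\Gamma(1-d)$ with $z_0=1/2-d$. It turns $k$ into the convolution kernel $\frac{\sin\pi d}{2\pi}e^{dy}/\cosh(y/2)$, whose Fourier transform is $\sin\pi d/\cos\pi(d-i\lambda)$. So $\mathcal C$ becomes the Wiener–Hopf operator with symbol
$$\frac1J+\frac{\sigma^2\sin^2\pi d}{\cosh^2\pi\lambda-\sin^2\pi d}=\frac1J\,\frac{\cosh\pi(\lambda+\mu)\cosh\pi(\lambda-\mu)}{|\cos\pi(d+i\lambda)|^2}=\frac{|S(i\lambda)|^2}J .$$
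The last equality is the reflection formula, with
$$S(z)=\frac{\Gamma(\frac12+d+z)\,\Gamma(\frac12-d+z)}{\Gamma(\frac12+i\mu+z)\,\Gamma(\frac12-i\mu+z)}.$$

Both $S$ and $1/S$ are analytic in the right half-plane, and bounded there by Stirling's formula. After the Laplace transform, $\mathcal C=J^{-1}T^*T$, where $T$ is multiplication by $S$ on the Hardy space. The vector $g$ becomes a multiple of the reproducing kernel at $z_0$, so $T^*g=S(z_0)g$. Therefore
$$\langle g,\mathcal C^{-1}g\rangle=\frac{J\|g\|^2}{S(z_0)^2}=\frac{J\,|\Gamma(1-d+i\mu)|^4}{(1-2d)\,\Gamma(1-d)^2\,\Gamma(1-2d)^2}=\frac1{v_{\rm eff}}.\qquad∎$$
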